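\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{quest}[lemma]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Groups with bi-infinite geodesics in first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{First passage percolation, bi-infinite geodesics, rapid decay, divergence}

\begin{abstract}
Does a graph keep a bi-infinite geodesic once its edges are given independent random lengths? Positive answers to this question of Furstenberg have relied on some form of negative curvature. We give a criterion, ``having spread-out balls'', which relies on counting instead. It holds for every Cayley graph of every group with the rapid decay property that is not virtually nilpotent, and for every distribution of positive edge lengths. This covers groups without Morse geodesics, such as $F_2\times\Z^d$, $F_2\times F_2$ and uniform lattices in $SL_3(\R)$. The criterion also applies to the Bruhat--Tits buildings of the groups $PGL_n(\Q_p)$.
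\end{abstract}

\maketitle

\section{Introduction}

First passage percolation, introduced by Hammersley and Welsh \cite{HW65}, is the simplest way of putting a random metric on a graph. Each edge receives an independent random length with a common law $\nu$, and distances are measured along shortest paths. Every infinite Cayley graph contains a bi-infinite geodesic for its word metric. Whether the random metric contains one is a question attributed to Furstenberg, and is among the best known in the subject \cite{Kes86,ADH17}. We answer it for a large class of groups of exponential growth. Throughout, Cayley graphs are taken with respect to finite symmetric generating sets, $\nu$ is a probability measure on $(0,\infty)$, and a \emph{bigeodesic} is a bi-infinite path all of whose finite subpaths are shortest paths for the random metric. The case to keep in mind is that of a continuous $\nu$, since otherwise edges of minimal length may percolate and produce bigeodesics for a trivial reason.

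In flat geometry the expected answer is no. Long geodesics in $\Z^d$ are believed to crowd onto sparser and sparser ``highways'', and for an exactly solvable directed model in the plane the absence of non-trivial bigeodesics is a theorem \cite{BHS22,BBS20}. In negative curvature the answer is yes. Benjamini and Tessera \cite{BT17} proved that bigeodesics exist, when $\nu$ has finite mean, in every bounded degree graph with a bi-infinite Morse quasi-geodesic. Jana and Qing \cite{JQ25} extended this to sublinearly Morse geodesics, and Basu and Mj \cite{BM22} obtained finer results for hyperbolic groups. The mechanism is that long detours are expensive, so the random geodesic between two well chosen points cannot stay far from the basepoint.

This mechanism is not available in one-ended groups of linear divergence, such as direct products of infinite groups and uniform higher-rank lattices, since these have no Morse geodesics \cite{DMS10}. In fact, Hume and Sisto \cite{HS17} showed that such a group, if it has exponential growth, contains exponentially many fat bigons and does not even coarsely embed into a hyperbolic graph of bounded degree. One might therefore expect it to behave like $\Z^d$. To our knowledge the question has been open for all of these groups, including $F_2\times\Z$, when $\nu$ is a general continuous law.

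We prove the following.

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated group which has the rapid decay property and is not virtually nilpotent. For every Cayley graph of $G$ and every law $\nu$ on $(0,\infty)$, there is almost surely a bigeodesic. Moreover, each vertex lies on a bigeodesic with positive probability.
\end{thm}

No moment condition on $\nu$ is needed. The groups $\Z^d$ have the rapid decay property, so the exclusion of virtually nilpotent groups should be necessary.

The theorem comes from a criterion for unimodular transitive graphs: bigeodesics exist as soon as the random metric has \emph{spread-out balls} (Theorem \ref{thm:criterion}). We postpone the definition to \S\ref{sec:highways} and turn to examples, most of which are supplied by the next statement.

\begin{prop}\label{prop:decay}
Let $X$ be a unimodular transitive graph with exponential growth and subexponential decay. Then $(X,\nu)$ has spread-out balls for every $\nu$.
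\end{prop}

Subexponential decay is a weakening of the rapid decay property, and both are defined in \S\ref{sec:examples}. A group with rapid decay and subexponential growth is amenable, so it has polynomial growth \cite{Jol90} and is virtually nilpotent \cite{Gro81}. Hence Theorem \ref{thm:main} follows from Proposition \ref{prop:decay} and Theorem \ref{thm:criterion}.

Rapid decay holds for free groups \cite{Haa79}, hyperbolic groups \cite{dlH88} and groups of polynomial growth, and it passes to direct products \cite{Jol90}. It also holds for mapping class groups \cite{BeMi11}, and for uniform lattices in $SL_3(\R)$, $SL_3(\mathbb C)$ \cite{Laf00} and $SL_3(\Q_p)$ \cite{RRS98}. So $F_2\times\Z^d$, $F_2\times F_2$ and these lattices all have bigeodesics. We record two further consequences.

\begin{cor}
Let $G$ act properly and cocompactly on a CAT(0) cube complex. Unless $G$ is virtually abelian, every Cayley graph of $G$ almost surely has a bigeodesic, for every $\nu$.
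\end{cor}
\begin{proof}
The group $G$ has rapid decay \cite{CR05}. If it is not virtually abelian then it contains $F_2$ \cite{SW05}, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{cor}\label{cor:graphs}
Let $X$ be a regular tree of degree at least $3$, or the $1$--skeleton of the Bruhat--Tits building of $PGL_n(\Q_p)$ with $n\geq 2$. Let $Y$ be a transitive graph of subexponential growth. Then $X$ and the Cartesian product $X\times Y$ almost surely have bigeodesics, for every $\nu$.
\end{cor}
\begin{proof}
Both graphs have exponential growth. A regular tree is a Cayley graph of a hyperbolic group, so by Lemma \ref{lem:examples} both graphs are unimodular and have subexponential decay. Apply Proposition \ref{prop:decay} and Theorem \ref{thm:criterion}.
\end{proof}

Our proof resembles, in outline, the counting argument of Hume and Sisto \cite[Lemma 2.5]{HS17}. They cannot say what a coarse embedding does to any one point. They observe instead that there are exponentially many points, too many for all of them to be compressed into a set of smaller exponential size. In the same way, we say nothing about the random geodesic to any one target. We show that a sparse system of highways reaches only a set of smaller exponential size, so the highways cannot be sparse. To carry this out we use two known facts: the estimate for walks confined to a small subset of an expander \cite{AKS87,AFWZ95}, and the spectral gap of Bernoulli shifts \cite{KT08,LN11}. The idea of interpolating between norms of a two-point function comes from Hutchcroft's work on Bernoulli percolation \cite{Hut19}.

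Rapid decay can be dispensed with if one may choose the generators. In Proposition \ref{prop:free} we show that, when $\nu$ is bounded away from $0$, every finitely generated group containing $F_2$ has a Cayley graph with bigeodesics. This applies for instance to $SL_n(\Z)$.

Our method says nothing about amenable groups, and it leaves two questions open.

\begin{quest}
Does every Cayley graph of exponential growth almost surely have a bigeodesic? Is this true at least for non-amenable groups?
\end{quest}

\begin{quest}
In the setting of Theorem \ref{thm:main}, are there almost surely uncountably many bigeodesics?
\end{quest}

\section{Sparse highways}\label{sec:highways}

All graphs are connected, locally finite and vertex-transitive. In this section $X$ is an infinite such graph, with vertex set $V$, edge set $E$, degree $\Delta$ and basepoint $o$. We write $|x|$ for the graph distance from $o$ to $x$, and $B_r=\{x:|x|\leq r\}$.

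A \emph{kernel} is a function $k:V\times V\to[0,\infty)$ with $k(gx,gy)=k(x,y)$ for all $g\in\Aut(X)$. We assume that $X$ is \emph{unimodular}, meaning that every kernel satisfies the mass transport principle
\[
\sum_x k(o,x)=\sum_x k(x,o).
\]
This holds for Cayley graphs, for graphs on which a unimodular closed subgroup of $\Aut(X)$ acts transitively, and for graphs of subexponential growth \cite[Chapter 8]{LP16}. We set $|k|_q=(\sum_x k(o,x)^q)^{1/q}$, and we write $\|k\|$ for the norm of $k$ as an operator on $\ell^2(V)$. Applying the adjoint of $k$ to a point mass, and using the Schur test, we get
\[
|k|_2\leq\|k\|\leq|k|_1 .
\]
The composition of two kernels is denoted $k*k'$, while $k^a$ is a pointwise power. The adjacency kernel is denoted $J$.

Let $\Omega=(0,\infty)^E$ carry the product measure $\PP=\nu^{E}$. Given $\omega\in\Omega$, the \emph{weight} of a path is the sum of $\omega_e$ over its edges, and $T(x,y)$ is the infimum of the weights of paths from $x$ to $y$. From now on a \emph{geodesic} is a path which attains this infimum. Geodesics are self-avoiding, and their subpaths are geodesics. We will study the kernels
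\[
\tau_t(x,y)=\PP\big(T(x,y)\leq t\big).
\]

\begin{lemma}\label{lem:tail}
Almost surely, any two vertices are joined by a geodesic. Moreover, there is $C\geq1$ such that for all $t\geq 1$ and $q\geq\frac12$ we have
\[
\sum_{|x|>Ct}\tau_t(o,x)^q\leq 1 .
\]
\end{lemma}
\begin{proof}
Since $\omega_e>0$, we can choose $\lambda>0$ with $\EE e^{-\lambda\omega_e}\leq\Delta^{-9}$. By Markov's inequality, a self-avoiding path with $n$ edges has weight at most $t$ with probability at most $e^{\lambda t}\Delta^{-9n}$. So the expected number of self-avoiding paths from $o$ with at least $r$ edges and weight at most $t$ is at most
\[
\sum_{n\geq r}\Delta^n e^{\lambda t}\Delta^{-9n}\leq 2e^{\lambda t}\Delta^{-8r}.
\]
Taking $r=0$, we see that almost surely each vertex is the start of only finitely many self-avoiding paths of weight at most $t$, for every $t$. Hence geodesics exist.

Let $C=\lambda+1$. If $t\geq1$ and $|x|>Ct$, then $2e^{\lambda t}\leq e^{|x|}\leq\Delta^{4|x|}$, so $\tau_t(o,x)\leq\Delta^{-4|x|}$. The sum in the statement is therefore at most $\sum_{r\geq1}\Delta^r\Delta^{-2r}\leq1$.
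\end{proof}

For $q\geq\frac12$ define
\[
\phi(q)=\limsup_{t\to\infty}\frac1t\log\sum_x\tau_t(o,x)^q .
\]
Lemma \ref{lem:tail} gives $0\leq\phi(q)\leq C\log\Delta$.

\begin{defn}\label{def:spread}
We say that $(X,\nu)$ has \emph{spread-out balls} if there are $t\geq1$ and $s\in(0,\frac12]$ such that
\[
\Delta\,\|\tau_t^{1-s}\|<\exp\big(t\,\phi(\theta)/\theta\big),\qquad\text{where }\theta=\frac{2}{1+s}.
\]
\end{defn}

One should think of $\tau_t(o,\cdot)$ as an averaged ball of the random metric. The right hand side measures the size of this ball. The left hand side will turn out to bound how much of it can be reached along a sparse set. The rest of this section is devoted to the next theorem.

\begin{thm}\label{thm:criterion}
Let $X$ be an infinite unimodular transitive graph. If $(X,\nu)$ has spread-out balls, then there is almost surely a bigeodesic, and each vertex lies on one with positive probability.
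\end{thm}

Let $A_m=A_m(\omega)$ be the set of vertices which are the middle vertex of some geodesic with $2m$ edges. These sets are our highways. They decrease with $m$, and by K\H{o}nig's lemma their intersection is the set of vertices lying on bigeodesics. Each of them is \emph{equivariant}: it depends measurably on $\omega$, and $A_m(g\omega)=gA_m(\omega)$ for all $g\in\Aut(X)$.

We prove Theorem \ref{thm:criterion} in two lemmas. The first one counts the walks that stay in an equivariant set.

\begin{lemma}\label{lem:sparse}
Let $A\subseteq V$ be an equivariant random set, let $\epsilon=\PP(o\in A)$, and let $k$ be a kernel with $|k|_1<\infty$. Then for all $x_0\in V$ and $j\geq0$,
\[
\sum_{x_1,\dots,x_j}\PP(x_0,\dots,x_j\in A)\prod_{i=1}^j k(x_{i-1},x_i)\leq\big(\|k\|+\epsilon|k|_1\big)^j .
\]
\end{lemma}

Without the constraint the sum would be $|k|_1^j$. The idea is that $k$ acts on equivariant functions of $\omega$, where it multiplies the constants by $|k|_1$ and has norm at most $\|k\|$ on their orthogonal complement. A function supported on a sparse set is almost orthogonal to the constants.

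\begin{proof}
The group $\Aut(X)$ acts unitarily on $L^2(\Omega)$. Call a family $f=(f_x)_{x\in V}$ of elements of $L^2(\Omega)$ a \emph{field} if $f_{gx}=g\cdot f_x$ for all $g$ and $x$, and put $N(f)=\|f_o\|_{L^2}$. If $f$ is a field, then so is the family $Kf$ given by
\[
(Kf)_x=\sum_y k(x,y)f_y .
\]
The series converges in $L^2(\Omega)$ because $|k|_1<\infty$.

\par\medskip
{\bf Claim 1.} If $f$ is a field with $\EE f_o=0$, then $N(Kf)\leq\|k\|N(f)$.

\begin{proof}[Proof of Claim 1]
Since $\PP$ is a product measure, there is an orthogonal decomposition $L^2(\Omega)=\bigoplus_F H_F$ over the finite subsets $F\subseteq E$. Here $H_F$ is the closed span of the products $\prod_{e\in F}h_e(\omega_e)$, with each $h_e\in L^2(\nu)$ of mean zero, and $H_\emptyset$ consists of the constants. Let $\Pi_F$ be the projection onto $H_F$, and let $V(F)$ be the set of endpoints of edges in $F$. As $gH_F=H_{gF}$, the formula
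\[
\mu(x,y)=\sum_{F:\,y\in V(F)}\frac{\|\Pi_Ff_x\|_{L^2}^2}{|V(F)|}
\]
defines a kernel. Since $\Pi_\emptyset f_o=0$, we have $\sum_y\mu(o,y)=N(f)^2$. The mass transport principle now gives
\begin{equation}\label{eq:mtp}
N(f)^2=\sum_{F:\,o\in V(F)}\frac1{|V(F)|}\sum_x\|\Pi_Ff_x\|_{L^2}^2 .
\end{equation}
The field $Kf$ also has mean zero, so \eqref{eq:mtp} applies to it too. For each $F$ we have $\Pi_F(Kf)_x=\sum_yk(x,y)\Pi_Ff_y$. The norm of $k$ on $\ell^2(V;H_F)$ is at most $\|k\|$, so
\[
\sum_x\|\Pi_F(Kf)_x\|_{L^2}^2\leq\|k\|^2\sum_x\|\Pi_Ff_x\|_{L^2}^2 .
\]
Summing over $F$ as in \eqref{eq:mtp} proves the claim.
\end{proof}

For a field $f$, let $Df$ be the field $(Df)_x=\mathbf 1_{\{x\in A\}}f_x$.

\par\medskip
{\bf Claim 2.} If $f=Df$, then $N(DKf)\leq(\|k\|+\epsilon|k|_1)N(f)$.

\begin{proof}[Proof of Claim 2]
Write $f=c\mathbf 1+f'$, where $c=\EE f_o$ and $\mathbf 1$ is the constant field. Then $N(f')\leq N(f)$. As $f_o$ vanishes outside an event of probability $\epsilon$, the Cauchy--Schwarz inequality gives $|c|\leq\sqrt\epsilon\,N(f)$. We also have $K\mathbf 1=|k|_1\mathbf 1$ and $N(D\mathbf 1)=\sqrt\epsilon$. Hence, by Claim 1,
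\[
N(DKf)\leq|c|\,|k|_1\sqrt\epsilon+N(Kf')\leq(\epsilon|k|_1+\|k\|)N(f).\qedhere
\]
\end{proof}

The sum in the statement is the expectation of $((DK)^jD\mathbf 1)_{x_0}$, so it is at most $N((DK)^jD\mathbf 1)$. Applying Claim 2 $j$ times completes the proof.
\end{proof}

\begin{lemma}\label{lem:count}
Suppose that $\PP(o\in A_m)\to0$ as $m\to\infty$. Then $(X,\nu)$ does not have spread-out balls.
\end{lemma}

Here is the idea. Cut a long geodesic into pieces of weight about $t$. All but a bounded number of the cut points lie on the highways, and the pieces use disjoint sets of edges. The first fact, together with Lemma \ref{lem:sparse}, gives an $\ell^1$ bound on the reachable points. The second fact gives an $\ell^2$ bound. We cannot use both facts at once, since the highways are not independent of the pieces, but we can interpolate between them.

\begin{proof}
Fix $t\geq1$ and $s\in(0,\frac12]$, and let $\theta=2/(1+s)$. Put
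\[
k=\tau_t^{1-s}*J,\qquad M=\Delta\|\tau_t^{1-s}\| .
\]
Then $\|k\|\leq M$ and $M\geq 1$. By Lemma \ref{lem:tail} we have $1\leq|k|_1=\Delta|\tau_t^{1-s}|_1<\infty$. Let $M'>M$ be arbitrary, and choose $m$ so large that
\begin{equation}\label{eq:m}
\PP(o\in A_m)\,|k|_1\leq M'-M .
\end{equation}
We will show that $\phi(\theta)/\theta\leq\frac1t\log M'$. Letting $M'\to M$ then proves the lemma.

A \emph{route of length $j$ to $x$} is a sequence of vertices
\[
\rho=(x_0,z_0,x_1,z_1,\dots,x_j,z_j)
\]
such that $x_0=o$, $z_j=x$, and $z_i$ is adjacent to $x_{i+1}$ for $0\leq i<j$. Let $\mathcal R_j(x)$ be the set of these routes, and define
\[
a(\rho)=\PP\big(x_i\in A_m\text{ for all }m\leq i\leq j-m\big),\qquad b(\rho)=\prod_{i=0}^j\tau_t(x_i,z_i).
\]

\par\medskip
{\bf Claim 1.} For all $n>0$ and $x\in V$,
\[
\tau_n(o,x)\leq\sum_{0\leq j\leq n/t}\ \sum_{\rho\in\mathcal R_j(x)}a(\rho)^s\,b(\rho)^{1-s}.
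\]

\begin{proof}[Proof of Claim 1]
Suppose that $T(o,x)\leq n$, and let $\gamma$ be a geodesic from $o$ to $x$. Set $x_0=o$. Given $x_i$, let $z_i$ be the last vertex of $\gamma$ with $T(x_i,z_i)\leq t$. If $z_i=x$ we stop, and otherwise we let $x_{i+1}$ be the vertex of $\gamma$ following $z_i$. This produces a route to $x$. Its length $j$ is at most $n/t$, because $T(x_i,x_{i+1})>t$ for $i<j$. The route has two further properties.
\begin{enumerate}
\item We have $x_i\in A_m$ for $m\leq i\leq j-m$, since $\gamma$ has at least $i$ edges before $x_i$ and at least $j-i$ edges after it.
\item There are pairwise edge-disjoint paths from $x_i$ to $z_i$, for $0\leq i\leq j$, each of weight at most $t$.
\end{enumerate}

Now fix a route $\rho$. The probability that it has property (1) is $a(\rho)$. For property (2) we use the van den Berg--Kesten inequality. This says that, under a product measure, the probability that several events occur and are witnessed by pairwise disjoint sets of coordinates is at most the product of their probabilities (see \cite{vdBK85}, and \cite{AGH18} for general marginals). So $\rho$ has property (2) with probability at most $b(\rho)$. It therefore has both properties with probability at most
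\[
\min\{a(\rho),b(\rho)\}\leq a(\rho)^sb(\rho)^{1-s}.
\]
The claim follows from the union bound.
\end{proof}

Define
\[
P_j(x)=\sum_{\rho\in\mathcal R_j(x)}a(\rho)\,b(\rho)^{1-s},\qquad Q_j(x)=\sum_{\rho\in\mathcal R_j(x)}b(\rho)^{1-s}.
\]

\par\medskip
{\bf Claim 2.} For all $j\geq 0$ we have $\|P_j\|_{\ell^1}\leq|k|_1^{2m+1}(M')^j$ and $\|Q_j\|_{\ell^2}\leq M^{j+1}$.

\begin{proof}[Proof of Claim 2]
For $i<j$, summing $\tau_t(x_i,z_i)^{1-s}$ over the neighbours $z_i$ of $x_{i+1}$ gives $k(x_i,x_{i+1})$. Hence $Q_j=(k*\dots*k*\tau_t^{1-s})(o,\cdot)$, with $j$ factors $k$. This kernel has operator norm at most $M^{j+1}$, which proves the second bound.

Since $a(\rho)$ does not depend on the $z_i$, we similarly get
\[
\|P_j\|_{\ell^1}=|\tau_t^{1-s}|_1\sum_{x_1,\dots,x_j}\PP\big(x_i\in A_m\text{ for all }m\leq i\leq j-m\big)\prod_{i=1}^jk(x_{i-1},x_i).
\]
If $j<2m$, this is at most $|k|_1^{j+1}$. If $j\geq2m$, summing over the last $m$ vertices contributes a factor $|k|_1^m$. Next, by Lemma \ref{lem:sparse} and \eqref{eq:m}, summing over $x_{m+1},\dots,x_{j-m}$ contributes at most $(M')^{j-2m}$, whatever $x_m$ is. Finally, summing over $x_1,\dots,x_m$ contributes $|k|_1^m$. The first bound follows in both cases.
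\end{proof}

We have $a^sb^{1-s}=(ab^{1-s})^s(b^{1-s})^{1-s}$. So by H\"older's inequality, the inner sum in Claim 1 is at most $P_j(x)^sQ_j(x)^{1-s}$. The choice of $\theta$ gives $s\theta+(1-s)\theta/2=1$. A second use of H\"older's inequality, followed by Claim 2, therefore yields
\[
\big\|P_j^{\,s}Q_j^{1-s}\big\|_{\ell^\theta}\leq\|P_j\|_{\ell^1}^s\,\|Q_j\|_{\ell^2}^{1-s}\leq C'(M')^j,
\]
where $C'=M|k|_1^{2m+1}$ does not depend on $j$. By Claim 1 and the triangle inequality in $\ell^\theta$,
\[
|\tau_n|_\theta\leq C'\Big(\frac nt+1\Big)(M')^{n/t}\qquad\text{for all }n>0.
\]
Thus $\phi(\theta)/\theta\leq\frac1t\log M'$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Lemma \ref{lem:count}, the decreasing sequence $\PP(o\in A_m)$ has a positive limit. This limit is the probability that $o$ lies on a bigeodesic, and by transitivity the same holds for every vertex. The existence of a bigeodesic is an $\Aut(X)$--invariant event for a product measure on an infinite transitive graph. It therefore has probability $0$ or $1$ \cite[Chapter 7]{LP16}, and so it has probability $1$.
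\end{proof}

\section{Groups with spread-out balls}\label{sec:examples}

Let $G$ be a finitely generated group with a word metric. Recall that $G$ has the \emph{rapid decay property} if there are constants $c,d$ such that, for every $f:G\to\mathbb C$ supported in the ball of radius $R$, convolution by $f$ has norm at most $c(1+R)^d\|f\|_{\ell^2}$ on $\ell^2(G)$. This does not depend on the generating set. The definition for compactly generated unimodular groups is the same, with $L^2(G)$ in place of $\ell^2(G)$.

We need less than this. A kernel has \emph{range at most $R$} if $k(o,x)=0$ whenever $|x|>R$. We say that a unimodular transitive graph has \emph{subexponential decay} if for every $\eta>0$ there is $C_\eta$ such that
\[
\|k\|\leq C_\eta e^{\eta R}\,|k|_2
\]
for all $R$ and all kernels $k$ of range at most $R$.

\begin{lemma}\label{lem:examples}
The following graphs are unimodular and have subexponential decay:
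\begin{enumerate}
\item Cayley graphs of groups with the rapid decay property;
\item transitive graphs of subexponential growth;
\item the $1$--skeleton of the Bruhat--Tits building of $PGL_n(\Q_p)$;
\item the Cartesian product of two unimodular transitive graphs with subexponential decay.
\end{enumerate}
\end{lemma}
\begin{proof}
Unimodularity in cases (1)--(3) was recalled in \S\ref{sec:highways}.

(1) A kernel of range at most $R$ acts by convolution with a function supported in $B_R$, whose $\ell^2$ norm is $|k|_2$.

(2) We have $\|k\|\leq|k|_1\leq|B_R|^{1/2}|k|_2$.

(3) The vertex set is $G/K$, where $G=PGL_n(\Q_p)$ and $K=PGL_n(\Z_p)$. Normalise the Haar measure so that $K$ has measure $1$. A kernel of range at most $R$ acts on $\ell^2(G/K)\subseteq L^2(G)$ by convolution with a $K$--bi-invariant function, which is supported in a ball of radius $R$ and has $L^2$ norm $|k|_2$. The conclusion follows because $G$ has the rapid decay property \cite{Mus10}.

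(4) Let $k$ be a kernel on $X\times Y$. It is invariant under $\Aut(X)\times\Aut(Y)$, so the mass transport principle follows by applying it in each factor in turn. Suppose that $k$ has range at most $R$. For vertices $x,x'$ of $X$, the formula $k_{x,x'}(y,y')=k((x,y),(x',y'))$ defines a kernel on $Y$. The formula $\bar k(x,x')=|k_{x,x'}|_2$ then defines a kernel on $X$, with $|\bar k|_2=|k|_2$. All of these have range at most $R$. By subexponential decay in $Y$, every $f\in\ell^2(X\times Y)$ satisfies
\[
\|(kf)(x,\cdot)\|_{\ell^2}\leq C_\eta e^{\eta R}\sum_{x'}\bar k(x,x')\,\|f(x',\cdot)\|_{\ell^2}.
\]
Subexponential decay in $X$ now gives $\|k\|\leq C_\eta C'_\eta e^{2\eta R}|k|_2$.
\end{proof}

\subsection{Rapid decay groups}

We now prove Proposition \ref{prop:decay}. Subexponential decay turns the inequality in Definition \ref{def:spread} into a comparison between $\phi(2-2s)$ and $(1+s)\phi(2/(1+s))$. The two arguments of $\phi$ differ only to second order in $s$, whereas the factor $1+s$ gains something to first order as long as $\phi$ is positive. Exponential growth provides the positivity.

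\begin{proof}[Proof of Proposition \ref{prop:decay}]
We use three claims.

\par\medskip
{\bf Claim 1.} $\phi(2)>0$.

\begin{proof}[Proof of Claim 1]
There is $c>1$ such that $|B_r|\geq c^r$ for all integers $r\geq 0$. Choose $\ell$ so large that $p=\nu((0,\ell])$ satisfies $p^2c>1$. Each $x\in B_r$ is joined to $o$ by a path with at most $r$ edges, so $\tau_{\ell r}(o,x)\geq p^r$. Hence $\sum_x\tau_{\ell r}(o,x)^2\geq(p^2c)^r$, and $\phi(2)\geq\frac1\ell\log(p^2c)>0$.
\end{proof}

{\bf Claim 2.} For every $s\in(0,\frac12]$,
\[
\limsup_{t\to\infty}\frac1t\log\|\tau_t^{1-s}\|\leq\frac{\phi(2-2s)}2 .
\]

\begin{proof}[Proof of Claim 2]
Let $C$ be as in Lemma \ref{lem:tail}. Write $\tau_t^{1-s}=k_1+k_2$, where $k_1$ is the restriction of $\tau_t^{1-s}$ to the pairs at graph distance at most $Ct$. For $t\geq1$, Lemma \ref{lem:tail} gives $\|k_2\|\leq|k_2|_1\leq1$. By subexponential decay, for every $\eta>0$,
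\[
\|\tau_t^{1-s}\|\leq C_\eta e^{\eta Ct}\Big(\sum_x\tau_t(o,x)^{2-2s}\Big)^{1/2}+1 .
\]
Since $\phi\geq 0$, the upper limit in the claim is at most $\eta C+\phi(2-2s)/2$. Now let $\eta\to0$.
\end{proof}

{\bf Claim 3.} If $s>0$ is small enough and $\theta=2/(1+s)$, then $\phi(2-2s)/2<\phi(\theta)/\theta$.

\begin{proof}[Proof of Claim 3]
For each $t$, the function $q\mapsto\log\sum_x\tau_t(o,x)^q$ is non-increasing, and it is convex by H\"older's inequality. Both properties pass to $\phi$. As $\phi$ is finite on $[\frac12,\infty)$, it is $L$--Lipschitz on $[1,2]$ for some $L$. For $s\in(0,\frac12]$, both $\theta$ and $2-2s$ lie in $[1,2]$, and
\[
0\leq\theta-(2-2s)=\frac{2s^2}{1+s}\leq2s^2 .
\]
Therefore
\[
2\Big(\frac{\phi(\theta)}\theta-\frac{\phi(2-2s)}2\Big)=s\,\phi(\theta)+\phi(\theta)-\phi(2-2s)\geq s\,\phi(2)-2Ls^2 .
\]
By Claim 1, this is positive for all small $s>0$.
\end{proof}

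Fix $s$ as in Claim 3. By Claim 2, we have $\Delta\|\tau_t^{1-s}\|<\exp(t\phi(\theta)/\theta)$ for all large $t$. So $(X,\nu)$ has spread-out balls.
\end{proof}

\subsection{More bigeodesics}

Adding many free generators to a generating set increases the growth much faster than it increases the norm of the adjacency operator. This is enough for our criterion, with no decay hypothesis.

\begin{prop}\label{prop:free}
Let $G$ be a finitely generated group containing a non-abelian free subgroup, and suppose that the support of $\nu$ is bounded away from $0$. Then some Cayley graph of $G$ almost surely has a bigeodesic.
\end{prop}
\begin{proof}
Rescaling the edge lengths does not change the geodesics, so we may assume that the minimum of the support of $\nu$ is $1$. Then $p=\nu([1,\frac54])>0$. Fix a finite symmetric generating set $S_0$ of $G$. Given $N$, let $a_1,\dots,a_N$ be a basis of a free subgroup of rank $N$, and let $X$ be the Cayley graph of $G$ with respect to $S_0\cup\{a_1^{\pm1},\dots,a_N^{\pm1}\}$. We take $s=\frac12$, so that $\theta=\frac43$.

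The edges labelled by the $a_i$ form a disjoint union of $2N$--regular trees, whose adjacency operator has norm $2\sqrt{2N-1}$ \cite{Kes59}. Hence
\[
1+\|J\|\leq1+|S_0|+2\sqrt{2N-1}\leq4\sqrt N
\]
for large $N$. Every edge has length at least $1$, so $\tau_t$ has range at most $t$. For integers $t$, the kernel $\tau_t^{1/2}$ is therefore bounded pointwise by the $t$--fold composition of $I+J$, where $I$ is the identity kernel. Thus $\|\tau_t^{1/2}\|\leq(4\sqrt N)^t$.

On the other hand $|B_r|\geq N^r$, and $\tau_{5r/4}(o,x)\geq p^r$ for all $x\in B_r$. So $\phi(\frac43)\geq\frac45\log(Np^{4/3})$, that is,
\[
\exp\big(\phi(\theta)/\theta\big)\geq N^{3/5}p^{4/5}.
\]
Fix $N$ so large that, in addition, $N^{3/5}p^{4/5}>4\sqrt N$. Then the inequality in Definition \ref{def:spread} holds for all large integers $t$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\end{document}
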